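\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\pn}{\operatorname{pn}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A short proof of Gallai's conjecture\\ for triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path number of a graph is the least number of paths into which its edges can be partitioned.
According to a conjecture of Gallai, it is at most $\lceil n/2\rceil$ for connected graphs of order~$n$.
Botler, Jim\'enez and Sambinelli (2019) obtained the bound $\floor{n/2}$ for all triangle-free planar graphs.
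We give a short proof of their theorem.
It uses a single reduction, which deletes one path and two vertices, and it assumes only Menger's theorem and Euler's bound on the number of edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple.
A \emph{path decomposition} of a graph $G$ is a set of paths whose edge sets partition $E(G)$, and the \emph{path number} $\pn(G)$ is the smallest size of such a set.
The main open problem on this parameter is due to Gallai (see~\cite{Lovasz}).

\begin{conjecture}[Gallai]\label{conj:gallai}
If $G$ is a connected graph of order $n$, then $\pn(G)\le\lceil n/2\rceil$.
\end{conjecture}

Lov\'asz~\cite{Lovasz}, Pyber~\cite{Pyber} and Fan~\cite{Fan} proved Conjecture~\ref{conj:gallai} under successively weaker conditions on the subgraph induced by the vertices of even degree.
Bonamy and Perrett~\cite{BP} settled the case of maximum degree at most~$5$, and Botler, Sambinelli, Coelho and Lee~\cite{BSCL} that of treewidth at most~$3$.
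Following~\cite{BSCL}, call $G$ a \emph{Gallai graph} if $\pn(G)\le\floor{|V(G)|/2}$.
Botler, Jim\'enez and Sambinelli~\cite{BJS} showed that all triangle-free planar graphs are Gallai graphs.
Their argument has eleven claims and five subclaims, and it draws on lemmas from~\cite{BSCL} and~\cite{Fan}.

Three later results contain this theorem.
Apart from $K_3$ and $K_5-e$, a connected graph is a Gallai graph if it is planar (Blanch\'e, Bonamy and Bonichon~\cite{BBB}), $3$-degenerate (Zhang, Liu and Hong~\cite{ZLH24}; we rely on the account of that paper in~\cite{ZLH26}), or $K_5$-minor-free (Zhang, Liu and Hong~\cite{ZLH26}).
These proofs, like that of~\cite{BJS}, use reductions that add edges to the graph.
They must also absorb the exceptional components that a reduction may leave.

Here we give a short proof of the theorem of~\cite{BJS} (Theorem~\ref{thm:main}).
The new ingredient is Lemma~\ref{lem:parity}: in a triangle-free graph, the degree parities needed for a reduction can be arranged by moving the ends of the path to be deleted.
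As a result, two vertices of degree~$3$ joined by three internally disjoint paths can be removed in one uniform way, whether or not they are adjacent, however many neighbors they share, and whatever the parities of their neighbors.
The induction hypothesis is applied only to subgraphs.
We need no reductions for cut-vertices, no exchange lemma of Lov\'asz or Fan, and no lemma on the union of a path and a cycle.

The other ingredients have precedents, although we prove everything we use.
Lemma~\ref{lem:reduce} is a very special case of the feasible reducing schemes of~\cite{BJS}; see also~\cite[Lemma~2.4]{ZLH26}.
The two path constructions in Section~\ref{sec:main} come from Claim~4 and from one case of Claim~11 of~\cite{BJS}.
Lemma~\ref{lem:theta} counts edges in a smallest side of a small separator, a standard device that also appears at the end of the proof in~\cite{BJS} and, in a form close to ours, in~\cite[Section~3]{ZLH26}.
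Among the moves in Lemma~\ref{lem:parity}, lengthening a path by one edge to correct a parity is used in~\cite[Section~2]{ZLH26}, and the rotation is that of P\'osa~\cite{Posa}.

Section~\ref{sec:notation} fixes notation and finds the two vertices of degree~$3$.
Section~\ref{sec:reducing} describes the reduction, Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:concluding} comments on its hypotheses.

\section{Notation and auxiliary results}\label{sec:notation}

We follow the terminology of~\cite{Diestel}, and write $d_G(x)$ for the degree of $x$ in~$G$.
A path is written as its sequence of vertices.
Outside of decompositions we allow a path to have a single vertex, in which case its two ends coincide.
Deleting edges from a graph does not delete any vertex.
A \emph{separator} of $G$ is a possibly empty set $S\subseteq V(G)$ such that $G-S$ is disconnected.
A graph is \emph{$3$-connected} if it has at least four vertices and no separator of size at most~$2$.

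We use two classical facts (see~\cite{Diestel}).
By Euler's formula, a triangle-free planar graph on $k\ge3$ vertices has at most $2k-4$ edges.
By Menger's theorem, any two vertices of a $3$-connected graph are joined by three internally disjoint paths.

\begin{lemma}\label{lem:theta}
Let $G$ be a connected triangle-free planar graph of order at least~$2$ in which at most one vertex has degree less than~$3$.
Then $G$ has two vertices of degree~$3$ that are joined by three internally disjoint paths, and all of whose neighbors have degree at least~$3$.
\end{lemma}

\begin{proof}
A \emph{piece} is a pair $(W,R)$, where $W\subseteq V(G)$ and $R$ is a path of $G$ with ends $s$ and $t$ (possibly $s=t$), such that
\begin{itemize}
\item $V(R)\cap W=\{s,t\}$ and $W\setminus\{s,t\}\neq\emptyset$; and
\item each vertex of $W\setminus\{s,t\}$ has at least three neighbors in $G$, all of them in $W$.
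\end{itemize}
The set $V(G)$, with the one-vertex path at a vertex of minimum degree, is a piece.
Choose a piece $(W,R)$ with $k=|W|$ minimum, and note that $k\ge4$.
Let $K$ be the graph $G[W]$, with the edge $st$ added if $s$ and $t$ are distinct and nonadjacent.
The vertices of $W\setminus\{s,t\}$ have the same neighbors in $K$ as in~$G$.
Replacing the added edge, if there is one, by $R$ turns $K$ into a subgraph of $G$ and introduces only vertices outside~$W$.
In particular, $d_G(x)\ge d_K(x)$ for all $x\in W$.

We show that $K$ is $3$-connected.
Otherwise, let $S$ be a smallest separator of $K$, so that $|S|\le2$.
As $s$ and $t$ are equal or adjacent in $K$, some component $C$ of $K-S$ contains neither of them.
Let $D$ be another component.
Every edge of $G$ leaving $C$ ends in $S$, and $G$ is connected, so $S\ne\emptyset$.
Write $S=\{p,q\}$, where possibly $p=q$.
By the minimality of $S$, both $p$ and $q$ are adjacent in $K$ to vertices of~$D$.
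Hence $K-V(C)$ has a path from $p$ to~$q$.
Using $R$ in place of the added edge if necessary, we get such a path $R'$ in $G-V(C)$.
Then $(V(C)\cup S,R')$ is a piece with fewer than $k$ vertices, a contradiction.

Thus all degrees in $K$ are at least~$3$.
Since $G[W]$ has at most $2k-4$ edges, these degrees sum to at most $4k-6$, and so at least six of them equal~$3$.
Take two vertices of $W\setminus\{s,t\}$ that have degree~$3$ in $K$, and hence in~$G$.
Their neighbors lie in $W$, and so have degree at least~$3$ in~$G$.
By Menger's theorem, the two vertices are joined by three internally disjoint paths in~$K$.
At most one of these uses the added edge, which we replace by~$R$.
\end{proof}

\section{Spines and reducing paths}\label{sec:reducing}

We want to remove two vertices at the price of one path.
That path may miss one edge at each of the two vertices, provided that the missed edges can be appended to other paths.

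\begin{definition}
Let $u$ and $v$ be distinct vertices of a path $Q$ in a graph $G$.
An edge is \emph{loose} if it is incident with $u$ or $v$ and is not in~$Q$.
We call $Q$ a \emph{spine} (for $u$ and $v$) if no loose edge joins $u$ to $v$ and no two loose edges share a vertex.
The end of a loose edge outside $\{u,v\}$ is then an \emph{anchor}, so a spine has at most two anchors.
An anchor is \emph{bad} if its degree in $G-E(Q)$ is odd.
A \emph{reducing path} is a spine with no bad anchor.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $Q$ be a reducing path for $u$ and $v$ in a graph $G$, and let $G'=G-E(Q)-\{u,v\}$.
Then $\pn(G)\le\pn(G')+1$.
\end{lemma}

\begin{proof}
Take a path decomposition of $G'$ of size $\pn(G')$.
Each anchor has even degree in $G-E(Q)$ and lies on exactly one loose edge.
So it has odd degree in $G'$, and some path of the decomposition ends there.
Extend that path by the loose edge.
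The vertices $u$ and $v$ are not in $G'$, and each is appended at most once, so the results are paths, even if one path is extended at both ends.
Together with $Q$ and the unchanged paths, they decompose~$G$.
\end{proof}

The next lemma shows that a bad anchor does no harm at an end of the spine.

\begin{lemma}\label{lem:parity}
Suppose that a triangle-free graph $G$ has a spine in which every bad anchor is an end of the spine and has degree at least~$3$ in~$G$.
Then $G$ has a reducing path.
\end{lemma}

\begin{proof}
Among all such spines, let $Q=q_0q_1\cdots q_\ell$, a spine for $u$ and $v$, have the fewest bad anchors.
Suppose that it has a bad anchor~$a$.
By symmetry, assume that $a=q_0$ and that the loose edge at $a$ is~$au$.
As $a$ is bad and is an end of $Q$, the degree $d_G(a)$ is even, and hence at least~$4$.

For each neighbor $w\neq u$ of $a$, define the path
\[
Q_w=\begin{cases}
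w\,q_0q_1\cdots q_\ell & \text{if } w\notin V(Q),\\
q_1q_2\cdots q_\ell & \text{if } w=q_1,\\
q_{i-1}q_{i-2}\cdots q_0\,q_iq_{i+1}\cdots q_\ell & \text{if } w=q_i \text{ with } i\ge3.
\end{cases}
\]
The case $w=q_2$ does not occur, because $G$ is triangle-free.
Let $w^*$ be the first vertex of~$Q_w$, so that $w^*=w$ in the first two cases and $w^*=q_{i-1}$ in the third.
The vertices $w^*$ are pairwise distinct and differ from~$a$.
They also differ from $u$, since $w^*=u$ in the third case would give the triangle $awu$.
There are at least three choices for $w$, so we can fix one for which $w^*$ is neither $v$ nor the other anchor, if there is one.
Then $w\ne v$ as well.
Indeed, $au$ is the only loose edge at $a$, so $w=v$ would force $av\in E(Q)$ and $w^*=q_1=v$.

The paths $Q$ and $Q_w$ differ only in the edge $aw$ and, in the third case, the edge~$ww^*$.
These edges avoid $u$ and $v$, so $Q_w$ is a spine with the same anchors as~$Q$.
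Its ends are $w^*$ and $q_\ell$, so the degrees in $G-E(Q)$ and $G-E(Q_w)$ differ in parity exactly at $a$ and~$w^*$.
Hence $a$ is not bad for~$Q_w$.
The other anchor is bad for $Q_w$ only if it is bad for $Q$, and in that case it is $q_\ell$, which is still an end.
This contradicts the choice of~$Q$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[Botler, Jim\'enez and Sambinelli~\cite{BJS}]\label{thm:main}
If $G$ is a triangle-free planar graph of order $n$, then $\pn(G)\le\floor{n/2}$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least order~$n$.
Then $n\ge2$, and $G$ is connected, because a disjoint union of Gallai graphs is a Gallai graph.

\begin{claim}\label{claim:spine}
There is no spine $Q$ in $G$ such that every anchor is an end of $Q$ and has degree at least~$3$ in~$G$.
\end{claim}

\begin{proof}
Otherwise $G$ has a reducing path, by Lemma~\ref{lem:parity}.
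Lemma~\ref{lem:reduce} then gives a subgraph $G'$ of order $n-2$ with $\pn(G)\le\pn(G')+1$.
By the minimality of $n$, this is at most $\floor{(n-2)/2}+1=\floor{n/2}$, a contradiction.
\end{proof}

\begin{claim}\label{claim:small}
At most one vertex of $G$ has degree less than~$3$.
\end{claim}

\begin{proof}
Let $u$ and $v$ be two such vertices, and let $P$ be a shortest path between them.
Each of $u$ and $v$ lies on at most one edge outside $P$, and such an edge leads to a vertex off $P$, since $P$ is induced.
Add these edges to~$P$.
If the result is a path, then it is a spine without anchors, contrary to Claim~\ref{claim:spine}.
So two edges were added, and they have a common end~$a$.
As $P$ is shortest and $G$ is triangle-free, $P=uxv$ for some vertex~$x$.
The connected graph $G$ is not just the cycle $uxvau$, whose path number is~$2$.
Hence $a$ or $x$ has degree at least~$3$, and by symmetry we may assume that $a$ does.
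Now $avxu$ is a spine whose only loose edge is $ua$, contrary to Claim~\ref{claim:spine}.
\end{proof}

By Claim~\ref{claim:small}, Lemma~\ref{lem:theta} applies to~$G$.
Let $u$ and $v$ be the vertices it provides, and let $P_1,P_2,P_3$ be internally disjoint paths between them.
These paths contain all edges at $u$ and~$v$.
At most one of them is a single edge, so we may assume that $P_1$ and $P_3$ have internal vertices.
Let $a$ be the neighbor of $u$ on $P_1$, and let $b$ be the neighbor of $v$ on~$P_3$.
The vertices $a,b,u,v$ are distinct, and $d_G(a),d_G(b)\ge3$ by Lemma~\ref{lem:theta}.

Let $Q$ be the path that follows $P_1$ from $a$ to $v$, then $P_2$ from $v$ to $u$, and then $P_3$ from $u$ to $b$ (see Figure~\ref{fig:spine}).
Its loose edges are $ua$ and~$vb$.
So $Q$ is a spine whose anchors are its two ends, contrary to Claim~\ref{claim:spine}.
\end{proof}

\begin{figure}[ht]
\centering
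\begin{tikzpicture}[
  vtx/.style={circle,fill=black,inner sep=1.8pt},
  longpath/.style={very thick,decorate,
    decoration={snake,amplitude=.4mm,segment length=3mm}}]
\node[vtx,label=left:$u$]  (u) at (0,0) {};
\node[vtx,label=right:$v$] (v) at (6,0) {};
\node[vtx,label=above:$a$] (a) at (1,1.3) {};
\node[vtx,label=below:$b$] (b) at (5,-1.3) {};
\draw[longpath] (a) -- (v);
\draw[longpath] (v) -- (u);
\draw[longpath] (u) -- (b);
\draw[dashed,thick] (u) -- (a);
\draw[dashed,thick] (v) -- (b);
\node at (3.6,1.05) {$P_1$};
\node at (1.8,0.35) {$P_2$};
\node at (2.4,-1.05) {$P_3$};
\end{tikzpicture}
\caption{The spine $Q$ (bold) and its two loose edges (dashed).}\label{fig:spine}
\end{figure}

\section{Concluding remarks}\label{sec:concluding}

Planarity was used only to count the edges of $G[W]$ in Lemma~\ref{lem:theta}, and that count has some slack.
If $G[W]$ has at most $2k-3$ edges, then $K$ still has four vertices of degree~$3$, two of which lie outside $\{s,t\}$.
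So the same proof shows that a triangle-free graph is a Gallai graph whenever each of its subgraphs of order $k\ge2$ has at most $2k-3$ edges.
This class includes nonplanar graphs such as $K_{3,3}$.
Its members are $3$-degenerate, so the statement itself also follows from~\cite{ZLH24}.
The graph $K_3$ shows that the edge count alone is not sufficient.

Section~\ref{sec:reducing} makes no assumption of planarity or sparsity.
It may therefore be of use for Conjecture~\ref{conj:gallai} in other classes of triangle-free graphs that are closed under taking subgraphs.

\end{document}
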